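\documentclass[12pt]{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb,bm,cite}

\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\sM}{\mathsf{M}}

\begin{document}

\title[Which anomalies can a barotropic fluid carry?]{Which anomalies can a barotropic fluid carry? Variational principle and initial value problem in a non-Abelian background}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which chiral anomalies follow from a local variational principle for a barotropic fluid. In spacetime dimension $2m$, a fluid whose components have charges $q_1,\dots,q_N$ carries a given anomaly if and only if the anomaly polynomial, restricted to the Cartan subalgebra, lies in the ideal generated by $q_1^m,\dots,q_N^m$. Every perturbative anomaly, Abelian, non-Abelian or gravitational, meets this condition for a suitable finite set of components. We give the functional and the currents explicitly. They require neither an axion nor a doubling of fields. For compact groups in four-dimensional flat spacetime, and with a gradient energy for the orientation of the charge, we prove that the equations are locally and uniquely solvable in Sobolev spaces as long as the anomalous drift of vorticity is slower than sound. This bound is sharp.
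\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The helicity of a charged barotropic fluid behaves as the axial charge of Dirac fermions \cite{AW1,AW2}. In Ref.~\cite{AW3}, Abanov and Wiegmann coupled it to an axial potential $\tilde A$ and derived from a variational principle the pair of anomaly equations
\begin{align}
 d\tilde j=-F^2\,,\qquad dj=-2F\tilde F\,.
 \label{AW}
\end{align}
Here $F=dA$, $\tilde F=d\tilde A$, currents are written as 3-forms, and wedge products are implied.

Eq.~\eq{AW} is one anomaly among many. In dimension $2m$, a perturbative anomaly of a group $G$ is specified by an invariant polynomial $\cI$ of degree $m+1$ on the Lie algebra $\fg$. Denote its gradient by $\cI'$. Then the covariant current and the stress tensor obey \cite{BZ}
\begin{align}
 Dj=-\cI'(F)\,,\qquad \nabla_\alpha T^\alpha_\beta=F_{\beta\alpha}\cdot j^\alpha\,.
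 \label{ward}
\end{align}
The case \eq{AW} is $\cI=\tilde FF^2$. It lacks the term $\frac13\tilde F^3$ of a Dirac fermion, as well as all non-Abelian and gravitational terms.

Several extensions are known. The Abelian anomaly of a Weyl fermion was obtained variationally in \cite{MAN,W,NW}, and Ref.~\cite{W} covers all even dimensions. Abanov and Cappelli included the cubic axial and the mixed gravitational anomalies by adding a pseudoscalar field \cite{AC1}. They later derived local equations for a two-fluid model of the full Abelian Dirac anomaly \cite{AC2}. Non-Abelian anomalies were introduced into a fluid action by Nair, Ray and Roy \cite{NRR}. Their Wess--Zumino term depends on a whole group element, including its Cartan phases, and the momenta are the covariant gradients of these phases, as in a potential flow. Haehl, Loganayagam and Rangamani \cite{HLR} treated general flavor anomalies at finite temperature, but needed a Schwinger--Keldysh doubling of fields to obtain \eq{ward}.

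We ask what can be done with one copy of the ordinary variables of a barotropic fluid with vorticity. These are the momenta of its $N$ components and, if $G$ is non-Abelian, the orientation of its charge. The charge of the $i$-th component is a linear function $q_i$ on the Cartan subalgebra $\fh\subset\fg$. Our main result is that such a fluid has a local variational functional with the anomaly $\cI$ \emph{if and only if}
\begin{align}
 \cI(x)=\sum_{i=1}^N\tilde q_i(x)\,q_i(x)^m\,,\qquad x\in\fh\,,
 \label{crit}
\end{align}
for some real linear functions $\tilde q_i$. We construct the functional and derive \eq{ward} in Secs.~\ref{coupling}--\ref{vp}. In Sec.~\ref{converse} we specify the class of local functionals and prove the converse.

Every homogeneous polynomial is a linear combination of powers of linear functions. Hence every anomaly has the form \eq{crit} for some finite set of charges, and the criterion gives the least number of components. The theory of Ref.~\cite{AW3} is the case $N=1$, $m=2$, $G=U(1)^2$.

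We also show that the equations determine a flow. This is not automatic. Ideal chiral hydrodynamics derived from kinetic theory is ill posed. Its Landau-frame version without external fields was shown to be well posed in Gevrey classes \cite{SBDN}; for viscous theories see \cite{ASN}. In Sec.~\ref{cauchy} we prove existence and uniqueness in Sobolev spaces, in four dimensions and in an arbitrary smooth gauge background, under the condition
\begin{align}
 \mu_i|\tilde{\mathrm B}_i|<n_ic_i\,.
 \label{sub}
\end{align}
Here $\mu_i$, $n_i$ and $c_i$ are the chemical potential, density and sound speed of a component, and $\tilde{\mathrm B}_i$ is the axial magnetic field in its rest frame. If the inequality is reversed, the equations of Ref.~\cite{AW3} have uniform solutions whose perturbations grow at an unbounded rate.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Coupling with a non-Abelian potential}
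\label{coupling}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $G$ be a compact group. To include gravitational anomalies, multiply it by the Lorentz group. Let $H$ be a connected Cartan subgroup. A dot denotes a nondegenerate invariant product on $\fg$. It identifies $\fg$ with its dual and gives the splitting $\fg=\fh\oplus\fh^\perp$. We write $\cI(x_0,\dots,x_m)$ for the symmetric multilinear form of $\cI$, so that $y\cdot\cI'(x)=(m+1)\,\cI(y,x^m)$.

A current $j^\alpha$ is identified with the $(2m-1)$-form $\iota_j\vol$. Thus $\eta\, j=\eta_\alpha j^\alpha\,\vol$ for any 1-form $\eta$. All variations have compact support.

\subsection{Fluid variables}

Following the theory of non-Abelian fluids \cite{JNPP}, we describe the orientation of the charge by a field $g(x)\in G$. Rotate the external potential to this frame and split it,
\begin{align}
 A^g=g^{-1}Ag+g^{-1}dg=a+b\,,\qquad a\in\fh\,,\quad b\in\fh^\perp\,.
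\end{align}
With $F^g=g^{-1}Fg$ and $b^2=\frac12[b,b]$, the two parts of the curvature are
\begin{align}
 f:=da=(F^g-b^2)_{\fh}\,,\qquad db+[a,b]=(F^g-b^2)_{\fh^\perp}\,.
 \label{struct}
\end{align}
Given \eq{crit}, we assign to each component a vector and an axial potential,
\begin{align}
 a_i=q_i(a)\,,\quad \tilde a_i=\tilde q_i(a)\,,\qquad f_i=da_i\,,\quad \tilde f_i=d\tilde a_i\,.
\end{align}
Its kinetic momentum $p_i$, canonical momentum $\pi_i$ and canonical vorticity $\Omega_i$ are related by
\begin{align}
 \pi_i=p_i+a_i\,,\qquad \Omega_i=d\pi_i=dp_i+f_i\,.
\end{align}

The vorticity of a barotropic fluid is pulled back from the $(2m-1)$-dimensional space of particle labels, so it is degenerate. We therefore take as configurations the fields with
\begin{align}
 \Omega_i^m=0\,.
 \label{deg}
\end{align}
The admissible variations are independent diffeomorphisms and gauge shifts of each $\pi_i$ \cite{Carter,AW3,AC2}, and free variations of $g$:
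\begin{align}
 \delta\pi_i=\iota_{\epsilon_i}\Omega_i+d\varphi_i\,,\qquad \delta g=gY\,.
 \label{adm}
\end{align}
They preserve \eq{deg}.

Two transformations leave all $p_i$ unchanged,
\begin{align}
 &\delta A=D\lambda\,, && \delta g=-\lambda g\,, && \delta\pi_i=0\,, && \lambda(x)\in\fg\,,
 \label{gauge}\\
 &\delta A=0\,, && \delta g=g\tau\,, && \delta\pi_i=q_i(d\tau)\,, && \tau(x)\in\fh\,.
 \label{phase}
\end{align}
The first is the gauge transformation, which is to be anomalous. The second must be an exact symmetry. It removes the Cartan phases of $g$ and leaves a point of $G/H$. To leading order in gradients the charge density is $g\,(\sum_iq_in_i^0)\,g^{-1}$, where $n_i^0$ are the particle densities. Wherever this is a regular element of $\fg$, it determines the point of $G/H$ up to a discrete choice.

\subsection{Variational functional}

We need two standard constructions. The first uses the polynomial
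\begin{align}
 \Delta(\Omega,f)=\frac{\Omega^m-f^m}{\Omega-f}=\sum_{r=0}^{m-1}\Omega^rf^{m-1-r}\,.
\end{align}
We write $\Delta_i=\Delta(\Omega_i,f_i)$, and denote its partial derivatives by $\p_\Omega\Delta_i$ and $\p_f\Delta_i$. The chirality current of a component is
\begin{align}
 \tilde j_i=p_i\Delta_i\,,\qquad d\tilde j_i=\Omega_i^m-f_i^m\,.
 \label{chir}
\end{align}
At $m=2$ it is the current $p\,(dp+2f)$ of Ref.~\cite{AW1}.

The second is the transgression form of two connections \cite{MSZ},
\begin{align}
 \cT(A_1,A_0)=(m+1)\int_0^1\!dt\;\cI(A_1-A_0,F_t^m)\,,\qquad d\cT=\cI(F_1)-\cI(F_0)\,,
\end{align}
where $F_t$ is the curvature of $A_t=A_0+t(A_1-A_0)$. In particular, $\cT(A,0)$ is the Chern--Simons form.

Let the spacetime $M$ bound a half-space $X$. The functional is
\begin{align}
 \cA&=\cA^{(0)}+\sum_i\int_M\tilde a_i\,\tilde j_i+\Gamma\,,
 \label{action}\\
 \cA^{(0)}&=\int_M\Big[P(p_1,\dots,p_N)-\frac\kappa2\,b_\alpha\!\cdot b^\alpha\Big]\vol\,,\\
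 \Gamma&=\int_X\Big[\cT(A,0)-\cT(A^g,a)-\sum_i\tilde a_if_i^m\Big]\,.
 \label{Gamma}
\end{align}
The pressure $P$ is any smooth scalar function of the momenta. The constant $\kappa\ge0$ is the stiffness of the charge orientation, analogous to the spin stiffness of a ferromagnet. It may be set to zero everywhere except in Sec.~\ref{cauchy}.

The exterior derivative of the integrand in \eq{Gamma} is $\cI(f)-\sum_i\tilde f_if_i^m$. It vanishes by \eq{crit}, so $\Gamma$ is a Wess--Zumino term. The usual Wess--Zumino term on $G/H$ requires the anomaly to vanish on $H$ \cite{CHZ}. This never happens for a nonzero anomaly and a Cartan subgroup, and indeed $\Gamma$ alone is not invariant under \eq{phase}. The helicities of the fluid restore the invariance.

To see this, note that under \eq{phase} we have $\delta a=d\tau$, while $\cA^{(0)}$ and $\cT(A^g,a)$ do not change. Then $\delta\Gamma=-\sum_i\int_M\tilde q_i(\tau)f_i^m$, and \eq{chir} gives
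\begin{align}
 \delta_\tau\cA=-\sum_i\int_M\tilde q_i(\tau)\,\Omega_i^m\,.
 \label{tau}
\end{align}
This is zero on the configurations \eq{deg}. Under \eq{gauge} the field $A^g$ is fixed. Hence
\begin{align}
 \delta_\lambda\cA=\delta_\lambda\int_X\cT(A,0)\,,
 \label{cons}
\end{align}
which is the consistent anomaly. It contains no fluid variables.

For $g=1$ and $A\in\fh$, the integral \eq{Gamma} is elementary:
\begin{align}
 \Gamma=\frac m{m+1}\sum_i\int_M\tilde a_i\,a_i\,f_i^{m-1}\,.
 \label{abel}
\end{align}
Thus for $\cI=\tilde FF^2$ we recover the functional of Ref.~\cite{AW3}, up to a counterterm made of the external fields.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Currents}
\label{currents}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now compute the variation of \eq{action} for arbitrary $\delta\pi_i$, $\delta g=gY$ and $\delta A$. Let $D_g$ be the covariant derivative of $A^g$. Then
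\begin{align}
 \delta A^g=g^{-1}\delta A\,g+D_gY\,.
\end{align}
The pressure defines the particle currents $n_i^\alpha=-\p P/\p p_{i\alpha}$, so that $\delta P\,\vol=-\sum_i(\delta\pi_i-\delta a_i)\,n_i$.

Next consider the chirality current, omitting the index $i$. Differentiating $(\Omega-f)\Delta=\Omega^m-f^m$ gives
\begin{align}
 \Delta+dp\,\p_\Omega\Delta=m\Omega^{m-1}\,,\qquad \Delta-dp\,\p_f\Delta=mf^{m-1}\,.
 \label{ids}
\end{align}
It follows that
\begin{align}
 \delta\tilde j=m\,\delta\pi\,\Omega^{m-1}-m\,\delta a\,f^{m-1}
 +d\big(\delta\pi\,p\,\p_\Omega\Delta+\delta a\,p\,\p_f\Delta\big)\,.
\end{align}
After an integration by parts we find
\begin{align}
 \delta\int_M\Big(P\,\vol+\sum_i\tilde a_i\tilde j_i\Big)
 =\sum_i\int_M\Big[-\delta\pi_i\,\cJ_i+\delta a_i\big(j_i+m\tilde a_if_i^{m-1}\big)+\delta\tilde a_i\,\tilde j_i\Big]\,,
 \label{var1}
\end{align}
where
\begin{align}
 \cJ_i=K_i+m\tilde a_i\Omega_i^{m-1}\,,\quad
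 K_i=n_i-p_i\tilde f_i\,\p_\Omega\Delta_i\,,\quad
 j_i=n_i+p_i\tilde f_i\,\p_f\Delta_i\,.
 \label{K}
\end{align}

To vary $\Gamma$ we use
\begin{align}
 \delta\cT={}&\delta A_1\cdot\cI'(F_1)-\delta A_0\cdot\cI'(F_0)\nonumber\\
 &+m(m+1)\,d\int_0^1\!dt\;\cI(\delta A_t,A_1-A_0,F_t^{m-1})\,.
 \label{varT}
\end{align}
This follows from $\delta F_t=D_t\delta A_t$ and $\p_tF_t=D_t(A_1-A_0)$: once the exact term is separated, the integrand is $\p_t[\delta A_t\cdot\cI'(F_t)]$. The derivative of \eq{crit} gives
\begin{align}
 \delta\sum_i\tilde a_if_i^m=\delta a\cdot\cI'(f)+m\,d\sum_i\delta a_i\,\tilde a_if_i^{m-1}\,.
\end{align}
In $\delta\Gamma$ the two terms $\delta a\cdot\cI'(f)$ cancel. By the Bianchi identity, the remaining bulk terms combine into
\begin{align}
 \delta A\cdot\cI'(F)-\delta A^g\cdot\cI'(F^g)=-d\big[Y\cdot\cI'(F^g)\big]\,.
\end{align}
Therefore
\begin{align}
 \delta\Gamma=\int_M\Big[\delta A\cdot j_{\rm BZ}+\delta A^g\cdot w-Y\cdot\cI'(F^g)
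 -m\sum_i\delta a_i\,\tilde a_if_i^{m-1}\Big]\,.
 \label{var2}
\end{align}
Here $\delta A\cdot j_{\rm BZ}$ is the boundary term of \eq{varT} for $\cT(A,0)$. It is the Bardeen--Zumino term \cite{BZ} and depends on $A$ only. The current $w$ is defined by
\begin{align}
 \delta A^g\cdot w&=-m(m+1)\int_0^1\!dt\;\cI(\delta a+t\,\delta b,\,b,\,F_t^{m-1})\,,
 \label{w}\\
 F_t&=(1-t)f+tF^g-t(1-t)b^2\,.\nonumber
\end{align}
In four dimensions this reads
\begin{align}
 \delta A^g\cdot w=-\cI\big(\delta a,\,b,\,3f+3F^g-b^2\big)-\cI\big(\delta b,\,b,\,f+2F^g-\tfrac12b^2\big)\,.
 \label{w4}
\end{align}

The last term of \eq{var2} cancels the corresponding term of \eq{var1}. Adding the stiffness term and integrating $D_gY$ by parts, we obtain
\begin{align}
 \delta\cA=\int_M\Big[-\sum_i\delta\pi_i\,\cJ_i-(gYg^{-1})\cdot\big(Dj+\cI'(F)\big)
 +\delta A\cdot(j+j_{\rm BZ})\Big]\,,
 \label{master}
\end{align}
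with the hydrodynamic representation of the current
\begin{align}
 g^{-1}j^\alpha g=\sum_i\big(q_i\,j_i^\alpha+\tilde q_i\,\tilde j_i^\alpha\big)+w^\alpha-\kappa\,b^\alpha\,.
 \label{j}
\end{align}
The right-hand side is built from $p_i$, $dp_i$, $b$ and $F^g$. Hence $j$ is covariant under \eq{gauge} and invariant under \eq{phase}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Variational principle and conservation laws}
\label{vp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Carter--Lichnerowicz equations}

Insert \eq{adm} into \eq{master}. The variation over $\epsilon_i$ gives $(\iota_{\epsilon_i}\Omega_i)\,\cJ_i=0$. The potential $\tilde a_i$ drops out, because $m(\iota_\epsilon\Omega_i)\Omega_i^{m-1}=\iota_\epsilon\Omega_i^m=0$. The variation over $\varphi_i$ gives $d\cJ_i=0$, which we simplify with \eq{ids}. The two equations are
\begin{align}
 K_i^\alpha\,\Omega_{i\,\alpha\beta}=0\,,\qquad d\cJ_i=dn_i+\tilde f_i\Delta_i=0\,.
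 \label{CL}
\end{align}
Each component thus has a Kelvin theorem, with vorticity transported along $K_i$. Wherever $K_i\ne0$, the first equation implies \eq{deg}. The restriction on configurations is therefore not an additional equation.

\subsection{Anomaly}

The variation over $Y$ gives the first of Eqs.~\eq{ward},
\begin{align}
 Dj=-\cI'(F)\,.
 \label{anom}
\end{align}
Not all of its components are independent of \eq{CL}. Evaluate \eq{master} on the transformation \eq{phase} and compare with \eq{tau}. This yields an identity valid for all fields,
\begin{align}
 \big[g^{-1}\big(Dj+\cI'(F)\big)g\big]_{\fh}=\sum_i\big(q_i\,d\cJ_i+\tilde q_i\,\Omega_i^m\big)\,.
 \label{cartan}
\end{align}
So the Cartan part of \eq{anom} follows from the conservation of particle numbers and helicities. The remaining $\dim G/H$ components are the equations of motion for the orientation of the charge.

\subsection{Energy and momentum}

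For a vector field $\epsilon$, take
\begin{align}
 \delta\pi_i=\mathcal L_\epsilon\pi_i\,,\qquad \delta A=\iota_\epsilon F\,,\qquad Y=\iota_\epsilon A^g\,,
\end{align}
and extend $\epsilon$ to $X$ so that it is tangent to $M$. Then $\delta A^g=\mathcal L_\epsilon A^g$. The integrals of forms built from $\pi_i$ and $A^g$ alone do not change.

The bulk part of $\delta\cT(A,0)$ is $\iota_\epsilon\cI(F)$. It vanishes because the degree of $\cI(F)$ exceeds the dimension of $X$. Only the Bardeen--Zumino term and the variation of $\cA^{(0)}$ remain:
\begin{align}
 \delta\cA&=\int_M\big(\epsilon^\beta\nabla_\alpha T^\alpha_\beta\,\vol+\delta A\cdot j_{\rm BZ}\big)\,,\\
 T^\alpha_\beta&=\sum_in_i^\alpha p_{i\beta}+\kappa\,b^\alpha\!\cdot b_\beta
 +\delta^\alpha_\beta\Big(P-\frac\kappa2\,b_\gamma\!\cdot b^\gamma\Big)\,.
\end{align}
On a solution, \eq{master} reduces to $\int_M\delta A\cdot(j+j_{\rm BZ})$. Comparing the two expressions gives $\nabla_\alpha T^\alpha_\beta=F_{\beta\alpha}\cdot j^\alpha$. This completes the derivation of \eq{ward}.

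The derivation holds in any metric and does not use compactness of $G$. If $G$ contains the Lorentz group, we set the corresponding part of $A$ equal to the spin connection after the variation. That part of $j$ is the spin current, and its contribution to $F_{\beta\alpha}\cdot j^\alpha$ is the spin--curvature force, as in \cite{NRR}. Eq.~\eq{anom} then contains the mixed and the pure gravitational anomalies, written as anomalies of local Lorentz symmetry.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Anomalies that a fluid cannot carry}
\label{converse}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now fix the charges $q_i$, which may be linearly dependent, and show that \eq{crit} is necessary. We say that a functional of $\pi_i$, $g$ and $A$ is \emph{local and carries the anomaly} $\cI$ if it has two properties.
\begin{enumerate}
\item In any region where \eq{deg} holds, it is invariant under \eq{phase} and obeys \eq{cons}, for parameters supported in that region.
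\item In flat spacetime, for $g=1$ and $A\in\fh$, it has the form $\int L\,d^{2m}x$. Here $L$ has no explicit dependence on $x$. It is a smooth function of $p_i$, $A$ and finitely many of their derivatives near some uniform state $p_i=\bar p_i$, $A=0$.
\end{enumerate}
We do not assume Lorentz invariance, polynomial dependence, or any bound on the order of the derivatives. The functional \eq{action} has both properties, by \eq{tau}--\eq{abel}.

\subsection{Necessity of the criterion}

Put $g=1$, $A=A^re_r$ in a basis $e_r$ of $\fh$, and $y_i=p_i-\bar p_i$. The sum of \eq{gauge} and \eq{phase} with $\tau=\lambda$ keeps $g$ and $y_i$ fixed and shifts $A$ by $d\lambda$. By property (i), the functional changes by $\int\cI(\lambda,F^m)$. Let $J_r[L]$ be the variational derivative with respect to $A^r$ at fixed $y_i$. Then
\begin{align}
 R_r:=dJ_r[L]+\cI(e_r,F^m)=0\qquad\text{whenever all }\Omega_i^m=0\,,
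 \label{R}
\end{align}
where $\Omega_i=dy_i+q_i(F)$. We analyze this condition in three steps.

\emph{Reduction to differential forms.} The constraint \eq{deg} is preserved when $y_i$ and $A$ are pulled back by a linear map of spacetime. First take the dilation $y_i(x)\to s\,y_i(sx)$, $A(x)\to sA(sx)$, under which an $l$-th derivative has weight $l+1$. For small $s$, the fields near the origin lie in the domain of $L$.

The map $L\mapsto dJ_r[L]$ preserves the weight, and $\cI(e_r,F^m)$ has weight $2m$. The coefficient of $s^{2m}$ in \eq{R} therefore shows that the part of weight $2m$ of the Taylor series of $L$ satisfies \eq{R} by itself.

Polynomials of weight $2m$ form a finite-dimensional representation of $SL(2m,\mathbb R)$, which is completely reducible. Consider the projection onto its invariants. It commutes with the equivariant map $L\mapsto dJ_r[L]$ and fixes $\cI(e_r,F^m)$. It also preserves the invariant subspace of polynomials that vanish on all fields obeying \eq{deg}. We may thus replace $L$ by its projection.

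A monomial of weight $2m$ carries exactly $2m$ lower indices, and the only invariant contraction of them is with the Levi-Civita symbol \cite{Weyl}. Hence $L\,d^{2m}x$ is now an exterior polynomial in $y_i$, $dy_i$, $A^r$ and $F^r$ with constant coefficients.

\emph{The form of $R_r$.} Write $R_r$ as an exterior polynomial of degree $2m$ in $y_i$, $A^r$, $\Omega_i$ and $F^r$. The values of these forms at a point can be prescribed freely by fields affine in $x$, for which $\Omega_i$ is constant. Each form can be rescaled separately without violating \eq{deg}. So each monomial of $R_r$ must vanish separately on \eq{deg}.

Consider a monomial that is not one of the $\Omega_i^m$, and distribute the $2m$ coordinate differentials among its factors. Give each 1-form one differential. Set each 2-form that occurs to the power $l$ equal to a sum of $l$ disjoint products $dx\,dx$. Set all other variables to zero. The monomial is then nonzero, and \eq{deg} holds because each $\Omega_i$ occurs with $l<m$. Its coefficient must therefore vanish. We conclude that, for all fields,
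\begin{align}
 dJ_r[L]+\cI(e_r,F^m)=\sum_i\tilde q_{ir}\,\Omega_i^m
 \label{R2}
\end{align}
with some constants $\tilde q_{ir}$.

\emph{Removal of the fluid.} Set $y_i\equiv0$, so that $\Omega_i=q_i(F)$. The Lagrangian becomes
\begin{align}
 L\,d^{2m}x=L_0(F)+\tfrac12C_{rs}(F)\,A^rA^s+O(A^4)\,,\qquad C_{rs}=-C_{sr}\,.
\end{align}
Up to an exact form, $J_r=C_{rs}A^s+O(A^3)$. At a point where $A=0$ we thus have $dJ_r=C_{rs}(F)F^s$. Choose there $F^r=x^r\varpi$, with $x\in\fh$ and a 2-form $\varpi$ such that $\varpi^m\ne0$. Eq.~\eq{R2} becomes
\begin{align}
 C_{rs}(x)\,x^s+\cI(e_r,x^m)=\sum_i\tilde q_{ir}\,q_i(x)^m\,.
\end{align}
Contraction with $x^r$ removes the antisymmetric term and gives \eq{crit}, with $\tilde q_i(x)=\tilde q_{ir}x^r$. This proves the converse.

\subsection{The number of components}

For $m\ge2$, Eq.~\eq{crit} forces the gradient of $\cI|_{\fh}$ to vanish on the common kernel of the charges. This fixes the least $N$ in the familiar cases.

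For a Dirac fermion in four dimensions, $\cI=zx^2+\frac13z^3$, where $x$ and $z$ are the vector and axial directions. The gradient $(2xz,\,x^2+z^2)$ vanishes only at the origin, so $N\ge2$. Thus no local modification of the one-component functional of Ref.~\cite{AW3} can carry the cubic axial anomaly in addition to \eq{AW}. An additional variable, such as the pseudoscalar or the second fluid of Refs.~\cite{AC1,AC2}, is unavoidable. Two components suffice, since $6\,\cI=(x+z)^3-(x-z)^3$.

For the flavor group $U(N_f)_L\times U(N_f)_R$ in any dimension $2m\ge4$, we have $\cI|_{\fh}\propto\sum_l(x_l^{m+1}-z_l^{m+1})$. The gradient again vanishes only at the origin. Exactly $2N_f$ components are needed, one for each flavor and chirality.

For the singlet axial anomaly of a compact simple group in four dimensions, $\cI=z\,(x\cdot x)$. The gradient vanishes only on the $z$-axis, so $N$ is at least the rank of the simple group. This number is attained by writing $x\cdot x=\sum_iq_i(x)^2$ and taking $\tilde q_i=z$. Eqs.~\eq{w4} and \eq{j} then give the non-Abelian counterpart of the first of Eqs.~\eq{AW},
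\begin{align}
 \tilde j=\sum_ip_i\,(dp_i+2f_i)-b\cdot\big(F^g-\tfrac13b^2\big)\,,\qquad d\tilde j=-F\cdot F\,,
\end{align}
where $F$ is the curvature of the simple factor.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Initial value problem}
\label{cauchy}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $m=2$, the metric is $\eta=\mathrm{diag}(-1,1,1,1)$, and $G$ is compact. We assume $\kappa>0$ if $G$ is non-Abelian. The pressure is $P=\sum_iP_i(\mu_i)$, where $p_i=\mu_iu_i$, $\mu_i>0$, and $u_i$ is a future-directed unit vector. From now on $n_i$ denotes the scalar density, so that $n_i^\alpha=n_iu_i^\alpha$. We require
\begin{align}
 n_i=P_i'>0\,,\qquad 0<c_i^2=\frac{P_i'}{\mu_iP_i''}<1\,.
\end{align}
The fields are periodic in space, and $A$ is smooth. For Abelian $G$, only $F$ needs to be periodic.

We prove the following statement. \emph{Let the initial values of $p_i$ and $b_0$ lie in the Sobolev space $H^s$, and that of $g$ in $H^{s+1}$, with $s>5/2$. Let \eq{sub} hold everywhere at $t=0$. Then \eq{CL} and \eq{anom} have a solution on some time interval, continuous in time with values in these spaces. It is unique in the gauge $a_0=0$ for \eq{phase}. No characteristic speed exceeds the speed of light.}

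We use the standard theorem on quasilinear systems
\begin{align}
 \p_tU+\sM^l(t,\bm x,U)\,\p_lU=\mathsf R(t,\bm x,U)
 \label{sys}
\end{align}
with smooth coefficients \cite{Taylor,Metivier}. Suppose there is a positive definite matrix $\Sigma(t,\bm x,U,\bm k)$, smooth and homogeneous of degree zero in $\bm k\ne0$, such that $\Sigma\,\sM^lk_l$ is symmetric. Then data in $H^s$, $s>5/2$, with values in the domain of $\Sigma$, determine a unique local solution continuous in $H^s$. Our task is to construct $\Sigma$.

\subsection{Sound and vorticity}

Consider one component and omit its index. Define the antisymmetric tensor $W$ by $dx^\alpha dx^\beta\tilde f=W^{\alpha\beta}\vol$. The axial magnetic field in the rest frame is $\tilde{\mathrm B}^\alpha=W^{\alpha\beta}u_\beta$, and \eq{K} gives
\begin{align}
 K^\alpha=n(u^\alpha-v^\alpha)\,,\qquad v^\alpha=\mu\tilde{\mathrm B}^\alpha/n\,,\qquad u_\alpha v^\alpha=0\,.
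\end{align}
Vortex lines drift through the fluid with speed $|v|$, and \eq{sub} says that $|v|<c$. In particular $K$ is timelike and $K^0>0$. The time component of the first of Eqs.~\eq{CL} then follows from its space components.

The four independent equations are
\begin{align}
 &(\Lambda^{\alpha\beta}+W^{\alpha\beta})\,\p_\alpha p_\beta=-W^{\alpha\beta}f_{\alpha\beta}\,,
 \label{f1}\\
 &K^\alpha(\p_\alpha p_l-\p_lp_\alpha)=-K^\alpha f_{\alpha l}\,,\qquad l=1,2,3\,,
 \label{f2}
\end{align}
where
\begin{align}
 \Lambda^{\alpha\beta}=\frac{\p n^\alpha}{\p p_\beta}
 =\frac n\mu\Big(\eta^{\alpha\beta}+u^\alpha u^\beta-\frac{u^\alpha u^\beta}{c^2}\Big)\,.
\end{align}
By \eq{struct}, $f$ and $W$ are algebraic in $g$ and $b$.

Let $\xi=(-\omega,\bm k)$, and write $K\xi=K^\alpha\xi_\alpha$. The principal symbol sends a covector $y$ to
\begin{align}
 \xi_\alpha(\Lambda^{\alpha\beta}+W^{\alpha\beta})y_\beta\,,\qquad (K\xi)\,y_l-k_l\,(Ky)\,.
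 \label{symb}
\end{align}
To find its determinant, use $Ky$ and $y_l$ as variables, with Jacobian $K^0$, and eliminate $y_l$. The tensor $W$ drops out of the first row by antisymmetry, and the result is
\begin{align}
 K^0\,(K\xi)^2\,\Lambda^{\alpha\beta}\xi_\alpha\xi_\beta\,.
\end{align}
The form $\Lambda$ has Lorentzian signature and $\Lambda^{00}<0$. So the equations can be solved for $\p_tp$, and for $\bm k\ne0$ there are two distinct real sound frequencies. They satisfy $|u\xi|=c|\xi_\perp|$, where $\xi_\perp$ is the part of $\xi$ orthogonal to $u$.

At the double root $K\xi=0$ we have
\begin{align}
 |u\xi|=|v\xi|\le|v|\,|\xi_\perp|<c\,|\xi_\perp|\,.
\end{align}
This root therefore never meets a sound frequency. On it, \eq{symb} imposes only two conditions on $y$, so there are two independent eigenvectors.

The symbol is thus diagonalizable, with real eigenvalues of constant multiplicity. Its spectral projectors $\Pi$ are smooth, and $\sum\Pi^{\mathsf T}\Pi$ is a symmetrizer. All roots have $|u\xi|<|\xi_\perp|$. Hence $\xi$ is spacelike, that is,
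\begin{align}
 |\omega|<|\bm k|\,.
 \label{slow}
\end{align}
For Abelian $G$ the components decouple, and the proof is complete.

\subsection{Orientation of the charge}

For non-Abelian $G$ we need the $\fh^\perp$ part of \eq{anom} in the frame $g$. There are three contributions from \eq{j}.

The Cartan part of the current enters only through its commutator with $b$. This term is affine in $\p_\alpha p_i$, and we eliminate $\p_tp_i$ by \eq{f1} and \eq{f2}. The current $w$ is an $H$-covariant exterior polynomial in $b$ and $F^g$. By \eq{struct} and $D_gF^g=0$, so is $D_gw$; it contains no derivatives of $b$. The stiffness contributes $-\kappa(\p_\alpha b^\alpha+[a_\alpha,b^\alpha])$.

In the gauge $a_0=0$, treat $g$, $A^g_l=a_l+b_l$ and $b_0$ as independent unknowns. They obey
\begin{align}
 \p_tg&=g\,b_0-A_0\,g\,,
 \label{o1}\\
 \p_tA^g_l&=\p_lb_0-[b_0,A^g_l]+F^g_{0l}\,,
 \label{o2}\\
 \p_tb_0&=\p_lb_l+\text{terms affine in }\p_lp_i\,.
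 \label{o3}
\end{align}
The coefficients in \eq{o3} are smooth functions of $t$, $\bm x$ and the undifferentiated unknowns. We regard $g$ as a matrix and extend the coefficients smoothly off the group. Eq.~\eq{o1} keeps $g$ in $G$.

The difference $E_l=A^g_l-g^{-1}(\p_l+A_l)g$ obeys $\p_tE_l=-[b_0,E_l]$, so it remains zero. Together with \eq{cartan}, this shows that \eq{f1}, \eq{f2} and \eq{o1}--\eq{o3} are equivalent to \eq{CL} and \eq{anom}. For fields that are only $C^1$, the identity \eq{cartan} holds in the sense of distributions.

The system has the form \eq{sys}, with a triangular symbol
\begin{align}
 \sM^lk_l=\begin{pmatrix}\sM_1&0\\ \mathsf C&\sM_2\end{pmatrix}.
\end{align}
Here $\sM_1$ is the direct sum of the fluid symbols. The matrix $\sM_2$ is the symbol of \eq{o1}--\eq{o3} at fixed $p_i$, and is symmetric. The coupling $\mathsf C$ comes from the chirality currents.

The range of $\mathsf C$ lies in the $b_0$ entries, so $\sM_2^2\mathsf C=|\bm k|^2\mathsf C$. By \eq{slow}, the matrix
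\begin{align}
 \mathsf Z=(\sM_2\mathsf C+\mathsf C\sM_1)\,(\sM_1^2-|\bm k|^2)^{-1}
\end{align}
is smooth and homogeneous of degree zero. Direct substitution gives $\mathsf Z\sM_1-\sM_2\mathsf Z=\mathsf C$. Hence
\begin{align}
 \mathsf Q^{-1}(\sM^lk_l)\,\mathsf Q=\begin{pmatrix}\sM_1&0\\0&\sM_2\end{pmatrix},\qquad
 \mathsf Q=\begin{pmatrix}1&0\\ \mathsf Z&1\end{pmatrix}.
\end{align}
Let $\Sigma_1$ be the direct sum of the fluid symmetrizers. Then $\Sigma=(\mathsf Q^{-1})^{\mathsf T}(\Sigma_1\oplus1)\,\mathsf Q^{-1}$ is a symmetrizer of the whole system. The eigenvalues of $\sM_2$ are $0$ and $\pm|\bm k|$, so no characteristic speed exceeds one. This proves the statement.

\subsection{Supersonic drift}

The bound \eq{sub} cannot be relaxed, even for the one-component Abelian fluid of Ref.~\cite{AW3}. Take a uniform fluid at rest, with constant magnetic and axial magnetic fields along the third axis,
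\begin{align}
 f_{12}=\mu\,\omega_c\ne0\,,\qquad W^{03}=nv/\mu\,.
\end{align}
Then $K=n(1,0,0,-v)$, and \eq{f1} and \eq{f2} hold exactly.

Perturb $p$ by $y\,\mathrm e^{\mathrm i(k_1x^1+k_3x^3-\omega t)}$, and put $\sigma=\omega+vk_3$ and $z=y_0-vy_3$. The linearized Eq.~\eq{f2} reads
\begin{align}
 \sigma y_1+k_1z=\mathrm i\omega_cy_2\,,\qquad \sigma y_2=-\mathrm i\omega_cy_1\,,\qquad \sigma y_3+k_3z=0\,.
\end{align}
The linearized Eq.~\eq{f1} is
\begin{align}
 \omega y_0/c^2+k_1y_1+k_3y_3=v\,(\sigma y_3+k_3z)\,.
\end{align}
For $\sigma\ne0,\pm\omega_c$, the first three equations give $y_1=-k_1\sigma z/(\sigma^2-\omega_c^2)$, $y_3=-k_3z/\sigma$ and $y_0=\omega z/\sigma$. With $k=|\bm k|$, the dispersion relation is
\begin{align}
 (\omega^2-c^2k^2)(\sigma^2-\omega_c^2)=c^2k_1^2\,\omega_c^2\,.
\end{align}

If $v>c$, we can put $\bm k$ on the Cherenkov cone $k_3=-ck/v$, where $\omega=ck+\sigma$. The substitution $\sigma=k^{1/3}\zeta$ gives
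\begin{align}
 \zeta\,\big(2c+k^{-2/3}\zeta\big)\big(\zeta^2-k^{-2/3}\omega_c^2\big)=c^2\omega_c^2\,(1-c^2/v^2)\,.
\end{align}
At $k=\infty$ this equation has three simple nonzero roots. They persist at large $k$ by the implicit function theorem. One of them gives
\begin{align}
 \mathrm{Im}\,\omega\simeq\frac{\sqrt3}2\Big[\frac{c\,\omega_c^2}2\Big(1-\frac{c^2}{v^2}\Big)k\Big]^{1/3}\,,\qquad k\to\infty\,.
\end{align}
The limiting cubic is the same for wave vectors at a bounded distance from the cone, so periodicity does not remove these modes. At any $t>0$ their amplification exceeds every power of $k$. The linearized problem is therefore ill posed in every Sobolev space, for every $v>c$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The criterion \eq{crit} has a simple origin. Each barotropic component supplies one kinematic relation, $\Omega_i^m=0$, and through it carries an anomaly divisible by $q_i^m$. The orientation of the charge reduces any anomaly to its Cartan part. Section~\ref{converse} shows that a local functional can carry nothing more.

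A useful check is the Weyl fluid, with $\cI=\gamma F^3$ and $N=1$. In the notation $\omega^\alpha=\frac12\epsilon^{\alpha\beta\gamma\delta}u_\beta\p_\gamma u_\delta$, and with $\mathrm B^\alpha$ the magnetic field in the rest frame, Eq.~\eq{j} becomes
\begin{align}
 j^\alpha=nu^\alpha+3\gamma\mu\,\mathrm B^\alpha+2\gamma\mu^2\omega^\alpha\,.
\end{align}
This is the Landau-frame current of Son and Sur\'owka \cite{SS} at zero temperature, with anomaly coefficient $6\gamma$. The results of Sec.~\ref{cauchy} therefore apply to their ideal equations in this limit. The drift $v$ is the counterpart of the speed of the chiral Alfv\'en wave \cite{Yamamoto}.

For the free-fermion values $n=\mu^3/6\pi^2$, $c^2=1/3$ and $|\gamma|=1/24\pi^2$, the bound \eq{sub} reads $|\mathrm B|<4\mu^2/\sqrt3$. It holds throughout the hydrodynamic regime $|\mathrm B|\ll\mu^2$. Its violation signals a breakdown of the equations, and need not mean an instability of the fermions.

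The results have definite limits. The components are barotropic and have independent velocities, so we do not describe a heat-carrying fluid with a single velocity. We treat perturbative anomalies only, and do not discuss the global definition of $\Gamma$ or the quantization of its coefficient. The converse concerns local functionals of the stated variables. It does not exclude models with additional fields, or equations without a variational principle. Finally, we have not solved the initial value problem for $m>2$, for gravitational anomalies, or for a non-Abelian fluid with $\kappa=0$.

\end{document}
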